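\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{\hfill $\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
{\Large Semisimple orbits of Lie algebras and Markov riffle shuffles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
AMS Subject Classifications: 60C05, 20G40, 05A05
\end{center}

\begin{abstract}
The conjugacy class of a Gilbert-Shannon-Reeds $q$-shuffle is known to be distributed as the Weyl group class of a uniformly chosen semisimple orbit of $gl(n,q)$. This identity rests on the independence of successive drops. Here we treat the Markov model of clumpy and dealer shuffles, in which each card falls from the same hand as the previous one with probability $p$. An explicit Euler product measure is defined on the semisimple orbits of $gl(n,2^t)$. For every $0<p<1$ and every $t$, it is proved that this measure and $t$ Markov shuffles induce the same distribution on conjugacy classes, up to $O(n^{-c})$ in total variation. This determines the joint law of all the cycle lengths. It follows that the conjugacy class becomes random after a number of shuffles which does not grow with $n$, at the rate $\max(p,1/2)^t$.
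\end{abstract}

\section{Definition of the Measures $M_{n,p,t}$ and $Q_{n,p,t}$} \label{definition}

This section introduces one measure on permutations and one on semisimple orbits, and states the theorem relating them. Fix $0<p<1$ and an integer $t\geq 1$, and put $q=2^t$ and $r=p^t$.

Let $\omega=\omega_1\cdots\omega_n$ be a word in the letters $0,1$ whose first letter is fair, and in which each later letter repeats its predecessor with probability $p$, independently. The word records the hand from which each card is dropped. Let $S(x)$ be the number of zeros among $\omega_1,\ldots,\omega_x$. The inverse of the resulting riffle is the permutation
\[ \pi_\omega(x)=\begin{cases} S(x) & \text{if } \omega_x=0,\\ S(n)+x-S(x) & \text{if } \omega_x=1.\end{cases} \]

{\bf Definition} $M_{n,p,t}$ is the law of $\pi=\pi_{\omega^t}\circ\cdots\circ\pi_{\omega^1}$, where $\omega^1,\ldots,\omega^t$ are independent copies of $\omega$.

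\vspace{1ex}
The semisimple orbits of $gl(n,q)$ correspond to the monic polynomials $f=\prod\phi^{m_\phi}$ of degree $n$ over $F_q$, where $\phi$ runs over the monic irreducibles. The conjugacy class $\Phi(f)$ of the Weyl group $S_n$ attached to the orbit has $m_\phi$ cycles of length $\deg\phi$ for each $\phi$. Let $m^*_\phi$ be independent non-negative integer random variables such that, for $j\geq1$ and $L=\deg\phi$,
\[ P(m^*_\phi\geq j)=\begin{cases} \dfrac{r^{j-1}}{q} & \text{if } \phi=X \text{ or } \phi=X-1,\\[2ex] \dfrac{1-r^L}{q^L-1}\;r^{L(j-1)} & \text{otherwise.}\end{cases} \]

{\bf Definition} $Q_{n,p,t}$ is the probability measure on semisimple orbits of $gl(n,q)$ which gives $f$ mass proportional to $\prod_{\deg\phi\leq n}P(m^*_\phi=m_\phi)$.

\begin{theorem} \label{main}
For all $0<p<1$ and $t\geq1$ there is a $c>0$ such that
\[ \sum_{\lambda}\left|Prob_{M_{n,p,t}}(\pi\in\lambda)-Prob_{Q_{n,p,t}}(\Phi(f)=\lambda)\right|=O(n^{-c}), \]
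the sum being over all conjugacy classes $\lambda$ of $S_n$.
\end{theorem}

{\bf Remarks}
\begin{enumerate}
\item At $p=1/2$ one has the Gilbert-Shannon-Reeds $q$-shuffle of Bayer and Diaconis \cite{BD}, and $Q_{n,p,t}$ is uniform. The sum in Theorem \ref{main} is then zero, by a theorem of Diaconis, McGrath, and Pitman \cite{DMP}. Fulman \cite{F1} read that theorem as a statement about semisimple orbits, conjectured a version for all Weyl groups, and proved it in types $A$ and $B$. Theorem \ref{main} shows that in type $A$ the correspondence persists for a family of shuffles which leaves the descent algebra. Only the Euler factors change.

\item The cycle structure of other riffles has been found by Fulman \cite{F2} for biased drops, by Lalley \cite{L} for position-dependent shuffles (short cycles), and by Guerder \cite{G} for general independent, identically distributed letters. These models are all built from independent labels. The Markov model was proposed as a better description of real shuffling; see Diaconis \cite{D}. Small $p$ describes a neat dealer and large $p$ a clumpy amateur. Jonasson and Morris \cite{JM} proved that it mixes in $O(\log^4n)$ steps. Its weight depends on the number of runs of the word, which the bijection of Gessel and Reutenauer \cite{GR} does not turn into a product over necklaces.

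\item Arratia, Canfield, and Hales \cite{ACH} proved that the scaled longest cycles of a random shift register, which is a Thorp shuffle of $2^k$ cards, have the Poisson-Dirichlet limit. Section \ref{long} borrows two of their ideas: to follow paths of length about $n^{3/5}$, and to toggle the permutation where the paths meet. Splitting and merging cycles by transpositions also underlies Schramm's work \cite{S}. Total variation requires in addition the exact lengths of the long cycles, together with the cycles at every smaller scale.
\end{enumerate}

\section{The Motion of a Single Card} \label{single}

This section conditions on a little information about the words, so that distant cards move independently. From now on $n$ is large, and $c,C$ denote positive constants which depend only on $p,t$ and may change from line to line. Put
\[ d=\lceil\log_2n\rceil,\qquad b=d^{10},\qquad T=d^3. \]
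Write $A\lesssim B$ if $A\leq d^CB$, and $\|\cdot\|$ for the distance to the nearest integer. Elements of $\{1,\ldots,n\}$ are called cards. A {\it path} is a sequence of cards with $x_{i+1}=\pi x_i$, and an {\it arc} is a path of distinct cards. If $x$ meets the letters $\epsilon_1,\ldots,\epsilon_t$ in the $t$ factors of $\pi$, its {\it digit} is $a(x)=\sum_s2^{s-1}\epsilon_s$. Thus $\pi$ sorts the cards by digit, keeping ties in order.

\begin{lemma} \label{part}
The following holds with probability at least $1-e^{-cd^2}$. Whenever $x\neq y$ and the cards $\pi^ix$, $0\leq i<bd^3$, are distinct, one has $a(\pi^ix)\neq a(\pi^iy)$ for some $i<bd^3$.
\end{lemma}

\begin{proof}
Divide the positions into fixed intervals with lengths in $[b,2b]$. Condition on $\omega^2,\ldots,\omega^t$ and on the number of zeros of $\omega^1$ in each interval. Except with probability $e^{-cb}$, each letter fills at least a third of each interval. Follow $x$ and $y$ together, revealing $\omega^1$ on an interval when one of them first enters it. If the cards $\pi^ix$ are distinct, this happens at no fewer than $d^3/4$ times.

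At such a time, condition on all letters outside the new interval. If the two cards have the same letter, exchange the letter of the entering card with one of the at least $b/3$ opposite letters in its interval. This changes the probability of the word by a bounded factor, and each new word arises in at most $2b$ ways. So the letters differ with conditional probability at least $c$. Now sum over $x,y$.
\end{proof}

Each word can be produced as follows. Cut each of the $n-1$ gaps independently with probability $1-|2p-1|$, and call the resulting intervals {\it segments}. Give each segment an independent fair first letter, and continue it by repeating if $p>1/2$ and by alternating if $p<1/2$. A segment of length one is a {\it singleton}. Group consecutive segments into {\it blocks}, by a fixed rule which gives lengths in $[b,3b]$ whenever no segment is longer than $d^2$. The {\it frame} consists of the segments of the $t$ words and the number of zeros in each block. Given the frame, the blocks are independent. Call the frame {\it regular} if:
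\begin{itemize}
\item no segment is longer than $d^2$, and the squared segment lengths in each block sum to at most $Cb$;
\item any $b/10$ consecutive positions contain at least $cb$ pairs of adjacent singletons;
\item the number of zeros in each block is within $d\sqrt b$ of half its length;
\item the event of Lemma \ref{part} has conditional probability at least $1-n^{-10}$.
\end{itemize}
Standard tail bounds and Markov's inequality show that the frame is regular with probability at least $1-e^{-cd^2}$. {\it Unless the contrary is stated, probabilities in Sections \ref{single} to \ref{long} are conditional on a regular frame}, and the estimates are uniform in that frame. Let $K(x,y)=P(\pi x=y)$. This matrix is doubly stochastic.

\begin{lemma} \label{frame}
Call two cards {\rm near} if their distance modulo $n$ is at most $Cb$, for a suitable fixed $C$.
\begin{enumerate}
\item[(a)] Each card $x$ has a set ${\cal B}(x)$ of blocks, depending only on the frame, whose contents determine $a(x)$ and $\pi x$. The sets ${\cal B}(x),{\cal B}(y)$ are disjoint unless $x,y$ are near.
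\item[(b)] Each value of $a(x)$ has probability $q^{-1}(1+O(d^{-2}))$. Two adjacent singletons have different letters with probability at least $1/3$.
\item[(c)] There is an increasing map $\psi$ from the cards to $[0,1]$ such that $n\|\psi(x)-\psi(y)\|$ is within constant factors of the distance from $x$ to $y$ modulo $n$, and
\[ \psi(\pi x)=\frac{\psi(x)+a(x)}{q}+O(b/n). \]
\item[(d)] $K^m(x,y)=(1+O(n^{-2}))/n$ for all $x,y$ and all $m\geq T/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the local limit theorem in the following form, which comes from Fourier inversion as in Chapter VII of Petrov \cite{P}. Suppose that a sum of independent integer variables, each bounded by $d^2$, has variance of order $b$, and that at least $cb$ summands are Bernoulli with parameter in $[1/3,2/3]$. Then its point probabilities agree with the matching normal density up to $O(d^2/b)$.

A block consists of independent segments conditioned on their total number of zeros. This law is unchanged if each zero is first given a weight $e^\theta$. Choose $\theta=O(d/\sqrt b)$ so that the prescribed total is the tilted mean. Each letter has tilted probability $1/2+O(d^{-2})$. By the local limit theorem, conditioning on the total changes the law of one or two segments by a factor $1+O(d^{-3})$. This gives (b).

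Let $\bar S(x)$ be the tilted mean of $S(x)$, interpolated linearly. It equals $S(x)$ at the ends of blocks. The maps $g_0(x)=\bar S(x)$ and $g_1(x)=S(n)+x-\bar S(x)$ have slopes $1/2+O(d^{-2})$, and $\pi_\omega(x)=g_{\omega_x}(x)+O(b)$. They are the inverse branches of a Lipschitz map of the circle $\mathbb R/n\mathbb Z$. Hence two cards which can reach the same block of one of the $t$ words are at distance $O(b)$, which gives (a). Compose these maps over the $t$ words to get one increasing map $G_a$ for each digit $a$. Define $\psi$ by
\[ \psi(G_{a_1}\cdots G_{a_k}0)=\sum_i a_iq^{-i} \]
and continuity. For $k\leq d$, the interval $G_{a_1}\cdots G_{a_k}[0,n]$ has length within constant factors of $nq^{-k}$. This gives (c).

For (d), apply the local limit theorem to the two sides of $x$ in its block. It yields $E|S(x)-\bar S(x)|\leq C\sqrt b$, since the conditioned law of the shorter side has bounded density with respect to the tilted law. It also yields $P(\omega_x=0,S(x)=y)\geq c/\sqrt b$ when $x$ is in the middle half of its block and $y=\bar S(x)+O(\sqrt b)$. Run three copies of the chain $K$, two from arbitrary cards and one from a uniform card. They can be given the same digits for $2d$ steps with probability $1-O(1/d)$. On that event their expected distances contract to $O(\sqrt b)$. So with probability at least $1/5$, the third copy is in the middle third of a block and the other two are within $C\sqrt b$ of it. These two can then be merged in one step with probability at least $c$. Repeating this coupling proves (d).
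\end{proof}

We {\it follow} a path by revealing ${\cal B}(x_0),{\cal B}(x_1),\ldots$ in turn, and several paths may be followed one after another. A card is {\it fresh} if it is not near a card followed earlier. Its digit and image are then independent of the past. A {\it $K$-step} moves a card by a new independent copy of the words, and a {\it $K$-walk} consists of $K$-steps. The {\it ideal points} of a path or walk are
\[ \xi_0=\psi(x_0),\qquad \xi_{i+1}=\frac{\xi_i+a(x_i)}{q},\qquad \xi_{-i}=q^i\xi_0 \bmod 1\qquad(i\geq0). \]
Thus $\xi_i=\psi(x_i)+O(b/n)$ for $i \geq 0$, and $\xi_{i-1}=q\xi_i$ modulo $1$ for all $i$. Let $k_1=\lceil0.6\log_qn\rceil$.

\begin{lemma} \label{basic}
\begin{enumerate}
\item[(a)] If $x_i,x_j$ are near, then $\|\xi_{i-k}-\xi_{j-k}\|\leq Cq^kb/n$ for $k\geq0$.
\item[(b)] The probability that the cards at $O(d)$ given times are fresh and their digits satisfy a given condition is at most twice the probability of that condition for independent uniform digits.
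\item[(c)] Let $k\leq d$ and let $\xi_j$ precede $\xi_i$. Given the history up to $x_{i-k}$, the probability that $x_{i-k},\ldots,x_{i-1}$ are fresh and $\|\xi_i-\xi_j\|\leq\epsilon$ is $O(\epsilon+q^{-k})$.
\item[(d)] For a $K$-walk from a uniform card, $P(\|\psi(x_i)-\psi(x_j)\|\leq\epsilon)\lesssim\epsilon$ whenever $i\neq j$ and $\epsilon\geq1/n$. A sequence of $m$ steps from a uniform card, each prescribed to be a step of $\pi$ or a $K$-step, contains two near cards with probability $\lesssim m^2/n$.
\item[(e)] Suppose that at most $m$ cards have been followed and that $y$ is the next. Suppose that $\psi(y)$ is at distance at least $n^{-0.36}$ modulo $1$ from $q^k\psi(v)$ for every earlier card $v$ and $0\leq k\leq k_1$, and from $q^k\psi(y)$ for $1\leq k\leq k_1$. Then the first $m$ cards on the path of $y$ are all fresh, except with conditional probability $\lesssim mn^{-0.6}+m^2/n$.
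\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from Lemma \ref{frame}. In (c), as the $k$ digits vary, $\xi_i$ runs through a coset of $q^{-k}\mathbb Z/\mathbb Z$. Either $\xi_j$ is already known, or $\xi_j-\xi_i=(q^{i-j}-1)\xi_i$, and this multiplier is prime to $q$. In both cases $\xi_j-\xi_i$ runs through such a coset, and (b) applies.

In (d) we may take $j=0<i$ by stationarity. If $i>d$, use the argument for (c). If $i\leq d$, each string of digits leaves $O(b+\epsilon n)$ possible values of $x_0$. The second assertion follows, because the sequence can be coupled with a $K$-walk up to its first card which is not fresh.

In (e), part (a) shows that the first card which is not fresh has index $i>k_1$. Apply (c) with $k=\min(i,d)$, and sum over $i$ and the earlier card.
\end{proof}

\section{Clean Windows} \label{clean}

This section shows that no cycle of length up to $n^{1-\gamma}$ is badly tangled with itself. Here and below
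\[ \gamma=10^{-6},\qquad L_1=\lfloor n^{1-\gamma}\rfloor. \]
The first step treats short arcs.

\begin{lemma} \label{local}
There is a constant $C_0$ with the following property. Let $J\lesssim1$. With probability $1-O(n^{-9})$, any two disjoint arcs with at most $J$ cards each contain at most $d^{C_0}$ cards which are near another card of the two arcs.
\end{lemma}

\begin{proof}
Fix the first cards and the lengths, and follow the two paths in turn. List the points $\xi_{-d},\ldots,\xi_{-1}$ of both paths, and after them the ideal points of the cards in order. For a time $i$ on either path, let $\delta_i$ be the distance modulo $1$ from $\xi_i$ to the nearest earlier point of the list. Let $k_0=\lfloor\frac14\log_qn\rfloor$. Call $i$ {\it marked} if $\delta_i\leq n^{-1/2}$, and {\it rare} if it is marked and is preceded on its path by $k_0$ fresh cards.

By Lemma \ref{basic}(c), the probability of $50$ rare times spaced at least $k_0$ apart is $\lesssim n^{-50/4}$. So we may assume that this happens for no choice of first cards and lengths, and that the event of Lemma \ref{part} holds. The rest of the argument is deterministic.

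An {\it episode} is a maximal run of times on one arc with $\delta_i\leq n^{-2/3}$ which contains a card that is not fresh. By Lemma \ref{basic}(a), every such card lies in an episode, and the episode extends back at least $k_0$ steps from it or to the start of the arc. Thus each episode contains a rare time or the start of an arc, and there are at most $52$ episodes.

Consider one episode. Let $V$ be the part of the list preceding it, and let $\mu$ be the number of marked times in $V$. A marked time which is not rare is within $k_0$ steps of the start of an arc or of an earlier card which is not fresh. Hence $\mu\leq k_0(52+N)$, where $N$ is the total length of the earlier episodes. It is enough to bound the length of the present episode by $d^C(\mu+1)^2$, with $C$ independent of $J$. Induction over the episodes then bounds the number of cards which are not fresh, and each of these is near $O(b)$ cards.

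Call a point of $V$ {\it special} if it has negative index or is within $n^{-1/2}/2$ of another point of $V$. An unmarked special point of non-negative index is within $n^{-1/2}/2$ of a marked point, and no marked point serves two such points. So there are at most $2\mu+2d$ special points.

Every point $\xi_i$ of the episode is within $\epsilon=Jn^{-2/3}$ of some point $f(i)\in V$. If $f(i)$ is not special and $i-1$ is in the episode, then the predecessor of $f(i)$ on its path is within $(q+1)\epsilon$ of $f(i-1)$. So this predecessor is special or equals $f(i-1)$.

Suppose that $i-b^3$ is in the episode, and that $f(i)$ and its first $b^3$ predecessors are not special. Then two distinct cards keep their ideal points within $\epsilon$ for $b^3$ steps. Their distance shrinks by a factor $q$ at each step, so after $d$ steps it is at most $1/n$. From then on their digits agree, except at the $O(b)$ times when they are within $O(b)$ of the ends of the deck. This contradicts Lemma \ref{part}.

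Hence all points of the episode after the first $b^3$ are within $\epsilon$ of a set $V^*$ of size at most $(b^3+1)(2\mu+2d)$. Knowing both $\xi_i$ and $\xi_{i-2k_0}=q^{2k_0}\xi_i$ to within $\epsilon$ confines $\xi_i$ to an interval of length $1/n$, and so confines $x_i$ to $O(b)$ cards. The cards of an arc are distinct. So the episode has length at most $b^3+2k_0+Cb|V^*|^2$, as required.
\end{proof}

Take $C_0$ to be an integer and put $J=Td^{C_0+1}$. A {\it window} is a set of $T$ consecutive cards on a path. Within a family of paths, a window is {\it clean} if none of its cards is near another card of the family, in the window or outside it.

The use of clean windows is the following. Fix sequences of cards in which certain windows are clean. By Lemma \ref{frame}(a), the probability that these sequences are paths is the probability for the steps outside the windows, multiplied by the entries of $K$ for the steps from cards in the windows. Summing over the interior of a window gives an entry of $K^T$, which is at most $2/n$. So, in bounding an expected number of families of paths, {\it a clean window may be deleted and the card after it replaced by an independent uniform card, at the cost of a factor $2$}. We call this {\it cutting} at the window. Note that, given $\pi$, each card on a piece with a uniform first card is itself uniform.

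\begin{lemma} \label{global}
With probability $1-O(n^{-9})$, in every family of at most two disjoint arcs with at most $L_1$ cards each, any $J$ consecutive cards contain a clean window.
\end{lemma}

\begin{proof}
Assume the event of Lemma \ref{local}. Take an offending family with as few cards as possible, and let $I$ be a stretch of $J$ cards in it with no clean window. Then $I$ has at least $J/T=d^{C_0+1}$ cards which are near other cards of the family. Divide the rest of the family into arcs of $J$ cards and at most three shorter arcs. By Lemma \ref{local}, at least $d-1$ of these arcs contain a card near $I$.

Delete an end card of the family lying outside $I$. By minimality, any $J$ consecutive cards of what remains contain a clean window. Let $k=15/\gamma$. We can therefore choose $k$ cards near $I$ and at most $k$ clean windows, each within $J$ steps of a chosen card, so that cutting at the windows puts $I$ and the $k$ cards into different pieces.

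There are $\lesssim n^5$ choices of the first cards, the lengths and the place of $I$. There are $\lesssim L_1^k$ choices of places for the cards and windows. After cutting, the probability that all $k$ cards are near $I$ is $\lesssim n^{-k}$. The total is $\lesssim n^{5-k\gamma}=n^{-10}$.
\end{proof}

\section{Short Cycles and Necklaces} \label{short}

This section derives the Euler factors of $Q_{n,p,t}$. Put $L_0=20J$. Call a cycle {\it short} if its length is at most $L_0$, {\it long} if its length exceeds $L_1$, and {\it middle} otherwise.

Since $\pi$ is a stable sort, the sequence $a(\pi^{-1}x),a(\pi^{-2}x),\ldots$ is lexicographically non-decreasing in $x$. The cards with a given sequence form an interval, which $\pi$ carries in order onto another such interval. So, as in Gessel and Reutenauer \cite{GR}, the digits of each cycle form a primitive necklace, and the cycles with the same necklace lie side by side. Let $m_\nu$ be the number of cycles with necklace $\nu$.

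There are as many primitive necklaces of length $L$ as monic irreducibles of degree $L$. Fix a bijection taking the one-digit necklaces $0$ and $q-1$, called the {\it end necklaces}, to $X$ and $X-1$. This defines $m^*_\nu$.

Reading a necklace in base $q$ gives a periodic orbit of multiplication by $q$ on $\mathbb R/\mathbb Z$. Both end necklaces give $\{0\}$. Let $\rho=n^{-1/10}$. A set of orbits, or of necklaces, is {\it separated} if distinct points in the union of these orbits and $\{0\}$ are at least $\rho$ apart.

We need a simple count. Let $\zeta$ be a uniform multiple of $1/(q^j-1)$, where $j\leq L_0$, and let $O$ be a separated orbit of period at most $j$. Then
\begin{equation} \label{count}
P(\text{$O$ and the orbit of $\zeta$ do not form a separated set})\lesssim\sqrt\rho.
\end{equation}
Indeed, the probability is zero if $q^{2j}<1/\rho$. Otherwise, a given point of the orbit is within $\rho$ of a fixed point with probability $O(\rho+q^{-j})$. The difference of two of its points is uniform on a cyclic subgroup, and so is non-zero and within $\rho$ of $0$ with probability $O(\rho)$. That subgroup has order at least $q^{j/2}$. So for $j>d$ the bound also covers orbits of period less than $j$, and allows $\rho$ to be enlarged by a constant factor.

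\begin{lemma} \label{separated}
Let $Y$ be the number of cards on short cycles. Then $EY^k\leq(kd^C)^k$ for all $k\geq1$. With probability $1-O(n^{-1/25})$, the necklaces of the short cycles form a separated set.
\end{lemma}

\begin{proof}
A {\it loop} is an arc $x_0,\ldots,x_{j-1}$, with $j\leq L_0$, in which no two cards are near, but $\pi x_{j-1}$ is near $x_0$. Every short cycle contains a loop. A loop satisfies $\|\xi_j-\xi_0\|\leq Cb/n$. For each string of digits this leaves $O(b)$ values of $x_0$. After $C$ is enlarged, the condition involves only $x_0$ and at most the last $d$ digits. So by Lemma \ref{basic}(b), the expected number of loops is $\lesssim1$.

The same bound holds conditionally for loops which are not near cards already followed. Thus the expected number of $k$-tuples of loops, no two near each other, is at most $d^{Ck}$. Each short cycle is near $\lesssim1$ others, so there are at least $Y/d^C$ loops with no two near each other. The moment bound follows.

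To a loop attach the orbit of the multiple $\zeta$ of $1/(q^j-1)$ closest to $\xi_j$. Since $\|(q^j-1)\xi_j\|\leq Cb/n$, the point $q^i\zeta$ is within $O(b/n)$ of $\xi_{j-i}$ for $0\leq i\leq j$. The numerator of $\zeta$ differs by at most one from the integer spelled by the digits. Therefore (\ref{count}) shows that the expected number of loops whose orbit is not separated is $\lesssim\sqrt\rho$. When $j>d$, we first enlarge $\rho$ by a constant factor so that each condition involves only $O(d)$ digits, and then use Lemma \ref{basic}(b). The same bound holds for pairs of loops which are not near each other and whose orbits do not form a separated set; follow the shorter loop first.

It remains to show that a short cycle near a loop with separated orbit $O$ has orbit $O$. Follow the loop, and then the path of one of the $\lesssim1$ cards near it. The ideal points of this path converge to $O$, unless at some step the path comes within $O(b/n)$ of a point $o\notin O$ with $qo\in O$. Such a point is at distance at least $\rho/q$ from $O$. At the first such step Lemma \ref{basic}(e) applies, because $O$ is invariant under multiplication by $q$. So the path then closes within $L_0$ steps with probability $\lesssim n^{-0.6}$. Summing over loops completes the proof.
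\end{proof}

For $j\geq1$ let $N_{\nu,j}=\max(m_\nu-j+1,0)$, except that for an end necklace $N_{\nu,j}$ is the indicator of $m_\nu\geq j$. For a set $F$ of necklaces of length at most $L_0$ and integers ${\bf j}=(j_\nu)_{\nu\in F}$, let $N_{F,{\bf j}}=\prod_{\nu\in F}N_{\nu,j_\nu}$. Define $N^*$ from $m^*$ in the same way. Then
\begin{equation} \label{star}
EN^*_{\nu,j}=\frac{r^{j-1}}{q}\ \text{ for an end necklace},\qquad EN^*_{\nu,j}=\frac{r^{|\nu|(j-1)}}{q^{|\nu|}-1}\ \text{ otherwise}.
\end{equation}

The variable $N_{F,{\bf j}}$ counts the ways of selecting $j_\nu$ adjacent cycles with necklace $\nu$ for each $\nu\in F$, the outermost ones being taken for an end necklace. In each of the $t$ words, a selection occupies $|\nu|$ intervals of $j_\nu$ equal letters for each $\nu$. Call the selection {\it typical} if each gap left by these intervals has a number of zeros within $d\sqrt g$ of $g/2$, where $g$ is its length. Let $N'_{F,{\bf j}}$ count the typical selections.

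\begin{lemma} \label{moment}
If $F$ is separated and all $j_\nu\leq d^3$, then without conditioning on the frame,
\[ EN'_{F,{\bf j}}=(1+O(n^{-1/5}))\,EN^*_{F,{\bf j}}. \]
\end{lemma}

\begin{proof}
We use the local limit theorem for finite Markov chains (Nagaev \cite{N}). Given one letter, the probability that the next $g$ letters contain $g/2+y$ zeros and are followed by a prescribed letter is $\frac12\varphi_g(y)+O(1/g)$, uniformly in $y$. Here $\varphi_g$ is the centered normal density with variance $gp/(4(1-p))$.

Sum over the values of $S(n)$ in the $t$ words, and over the right endpoints $x$ of the intervals not belonging to end necklaces. Write $R(x)=S(x)-x/2$. The endpoint $x$ must be sent to the next endpoint $x'$ of its cycle. According as its letter is $0$ or $1$, this says that
\[ R(x)=x'-x/2\qquad\text{or}\qquad R(x)=S(n)-(x'-x/2). \]
Hence the deviations $y$ in the gaps are affine functions of the variables of summation, and there are as many gaps as variables. The endpoints belonging to $\nu$ form a cycle of length $t|\nu|$. So the determinant has absolute value $\prod(1-q^{-|\nu|})$, the product omitting the end necklaces.

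There are $O(1/\rho)$ gaps. So for typical deviations each endpoint is within $O(dn^{0.55})$ of $n$ times a point determined by its necklace. These points are at least $\rho/q$ from each other and from the ends. Thus each gap has length $g_0(1+O(dn^{-0.35}))$, for a fixed $g_0\geq cn^{0.9}$.

It follows that the factor contributed by a gap lies between two fixed non-negative functions of $y$ with integrals $\frac12(1+O(n^{-1/3}))$, even after a bounded shift of $y$. The $\frac12$ is absent for a gap which ends the word. Comparing the sum with an integral gives the reciprocal of the determinant, with relative error $O(n^{-1/3}/\rho)$. Each interval contributes $\frac12p^{j_\nu-1}$ for its letters, and $\nu$ has $t|\nu|$ intervals. The result agrees with (\ref{star}).
\end{proof}

\begin{theorem} \label{shortthm}
Without conditioning on the frame, the laws of $(m_\nu)_{|\nu|\leq L_0}$ and $(m^*_\nu)_{|\nu|\leq L_0}$ are within $O(n^{-c})$ in total variation.
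\end{theorem}

\begin{proof}
Let $\cal E$ be the event that the frame is regular, the necklaces of the short cycles are separated, and each interval of each word has within $d\sqrt g$ of $g/2$ zeros, where $g$ is its length. Then $P({\cal E}^c)=O(n^{-1/25})$. On $\cal E$ one has $N=N'$ and $m_\nu\leq4d^2$.

The indicator of $m_\nu=j$ is $N_{\nu,j}-2N_{\nu,j+1}+N_{\nu,j+2}$ for $j\geq1$, and that of $m_\nu=0$ is $1-N_{\nu,1}+N_{\nu,2}$. For an end necklace one takes first differences. Multiplying out, the total variation distance is at most
\[ P({\cal E}^c)+\sum_{F,{\bf j}}5^{|F|}\left|E[N_{F,{\bf j}};{\cal E}]-EN^*_{F,{\bf j}}\right|. \]
By (\ref{star}), for every $A\geq1$,
\begin{equation} \label{euler}
\sum_{F,{\bf j}}A^{|F|}EN^*_{F,{\bf j}}\leq\prod_{|\nu|\leq L_0}\left(1+CAq^{-|\nu|}\right)\leq L_0^{CA}.
\end{equation}

If $F$ is not separated or some $j_\nu>d^3$, then $N_{F,{\bf j}}$ vanishes on $\cal E$. These terms contribute $\lesssim\sqrt\rho$, by (\ref{count}), (\ref{star}) and (\ref{euler}). Among the other terms, consider first those with $|F|>k=\lfloor\epsilon d/\log d\rfloor$, where $\epsilon$ is a small constant. They contribute $O(n^{-c})$, by Lemma \ref{moment} and (\ref{euler}) with $A=\sqrt d$. By Lemma \ref{moment}, those with $|F|\leq k$ contribute at most
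\[ d^Cn^{-1/5}+E[(1+5Y^2)^k;{\cal E}^c]. \]
If $\epsilon$ is small enough, Lemma \ref{separated} gives $E(1+5Y^2)^{2k}\leq n^{1/100}$. Irregular frames add only $e^{-cd^2}(6n^2)^{2k}$ to this expectation. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Middle Cycles} \label{middle}

This section shows that the middle cycles are independent of the short ones and have Poisson counts. The idea is that a cycle of any middle length can be created by redirecting only $T$ cards. Let $C_L$ be the number of $L$-cycles of $\pi$, let ${\bf C}=(C_1,\ldots,C_{L_1})$, and let ${\bf e}_L$ be the $L$th unit vector.

\begin{lemma} \label{palm}
For $L_0<L\leq L_1$ and every function $h$ with $|h|\leq1$,
\[ \left|E[LC_Lh({\bf C})]-Eh({\bf C}+{\bf e}_L)\right|\lesssim n^{-\gamma}. \]
\end{lemma}

\begin{proof}
All the counts below are at most $n$, so the failure of the event in Lemma \ref{global} can be neglected. There are $\lesssim1$ choices for the place of each window at which we cut. Cutting a cycle once gives $E[LC_L]\lesssim1$. Together with Lemma \ref{separated}, this shows that a uniform card lies on a long cycle except with probability $\lesssim n^{-\gamma}$.

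Call a card $x$ on an $L$-cycle {\it good} if no card in the window just before $x$ is near another card lying on a short or middle cycle. The expected number of cards on $L$-cycles which are not good is $\lesssim n^{-\gamma}$. There are four cases for the offending card.
\begin{enumerate}
\item It is on the same cycle, within $3J$ steps of $x$. Cut once, far from $x$. Lemma \ref{basic}(d) gives a contribution $\lesssim1/n$.
\item It is elsewhere on the same cycle. Cut twice, so as to separate it from the window. Each of its at most $L$ places contributes $\lesssim1/n$.
\item It is on another middle cycle. Cut each of the two cycles once. Each length of the other cycle contributes $\lesssim1/n$.
\item It is on a short cycle. Cut the $L$-cycle once, at a window which is clean in the family of both cycles. The contribution is $\lesssim EY/n\lesssim1/n$.
\end{enumerate}

Now sample the words and an independent uniform card $x$. Let $y_0,\ldots,y_T$ be a $K$-walk from $y_0=\pi^{L-T}x$, conditioned to end at $y_T=x$. Let $\cal S$ be the event that the closed sequence
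\[ x,\ \pi x,\ \ldots,\ \pi^{L-T-1}x,\ y_0,\ \ldots,\ y_{T-1} \]
has distinct cards and that its last window is clean. By Lemma \ref{frame}(d), a given closed sequence occurs with probability
\begin{equation} \label{weight}
(1+O(n^{-2}))\,P(\text{its first $L-T$ steps follow $\pi$})\prod_{i<T}K(y_i,y_{i+1}).
\end{equation}
If $x$ is on a long cycle, then the first $L-T$ steps form an arc, which can be cut as in cases 1 and 2. Hence $P({\cal S}^c)\lesssim n^{-\gamma}$.

On $\cal S$, resample the blocks in ${\cal B}(y_i)$ conditionally on $\pi y_i=y_{i+1}$, for each $i<T$. Call the new permutation $\tilde\pi$. By (\ref{weight}) and Lemma \ref{frame}(a), the probability of ending with given words and a given card $x$ is $1+O(n^{-2})$ times the probability of these words, provided that they put $x$ on an $L$-cycle with a clean window just before $x$. Otherwise it is zero. So $x$ is good for $\tilde\pi$ except with probability $\lesssim n^{-\gamma}$, and
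\[ \left|E[LC_Lh({\bf C})]-E[h({\bf C}(\tilde\pi));{\cal S}]\right|\lesssim n^{-\gamma}. \]

Given $\pi$, each $y_i$ takes any value with probability $O(1/n)$, since one of $i$ and $T-i$ is at least $T/2$. So except with probability $\lesssim n^{-\gamma}$, no $y_i$ is near a short or middle cycle of $\pi$. The permutations $\pi$ and $\tilde\pi$ agree at all cards which are not near the $y_i$. When in addition $x$ is good for $\tilde\pi$, they therefore have the same short and middle cycles, apart from the new $L$-cycle.
\end{proof}

\begin{theorem} \label{middlethm}
Replace $C_L$, for $L_0<L\leq L_1$, by Poisson variables with means $1/L$, independent of each other and of $(C_1,\ldots,C_{L_0})$. This changes the law of $\bf C$ by $\lesssim n^{-\gamma}$ in total variation.
\end{theorem}

\begin{proof}
We use the generator form of Stein's method, due to Barbour \cite{B}. Consider the process in which particles of each middle length $L$ arrive at rate $1/L$, each dies at rate $1$, and the short coordinates stay fixed. Let $\cal A$ be its generator and $P_u$ its semigroup. For an indicator function $h$, let $\bar h=\lim_{u\to\infty}P_uh$ be its average over the Poisson variables. Then $g=-\int_0^\infty(P_uh-\bar h)\,du$ satisfies ${\cal A}g=h-\bar h$.

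An extra particle survives to time $u$ with probability $e^{-u}$. So the differences $g_L({\bf C})=g({\bf C}+{\bf e}_L)-g({\bf C})$ are bounded by $1$. By Lemma \ref{palm},
\[ |Eh({\bf C})-E\bar h({\bf C})|=\Big|\sum_L\frac1L\big(Eg_L({\bf C})-E[LC_Lg_L({\bf C}-{\bf e}_L)]\big)\Big|\lesssim n^{-\gamma}. \]
\end{proof}

\section{Long Cycles} \label{long}

This section shows that, given the other cycle lengths, the exact lengths of the long cycles are distributed as in a uniform permutation.

In each block of $\omega^1$ take the first pair of adjacent singletons, and call it a {\it switch} if its two letters differ. To {\it flip} the switch $\{x,y\}$ is to exchange these letters. This replaces $\pi$ by $\pi\circ(x\;y)$, and it preserves the frame, the set of switches, and the probability of the words.

Let $\Sigma$ be the set of cards in switches and let $\kappa=E|\Sigma|/n$. By Lemma \ref{frame}(b), $c/b\leq\kappa\leq1$. Let $W(x,y)$ be $1$ if $\{x,y\}$ is a switch and $0$ otherwise. Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. For two finite paths $(x_i)$ and $(y_j)$, put
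\[ D(\alpha,\beta)=\sum_{i,j}\left(W(x_i,y_j)-\frac\kappa n\right)e(\alpha i+\beta j). \]
Let $\Delta$ be the supremum of $|D(\alpha,\beta)|$ over all real $\alpha,\beta$ and all pairs of arcs of $\pi$.

\begin{lemma} \label{fourier}
$P(\Delta>n^{0.99})\lesssim n^{-0.01}$.
\end{lemma}

\begin{proof}
Let $s=\lfloor n^{0.3}\rfloor$ and $\ell=s(s+T)$. Form $D$ for two paths of $\ell$ cards which start at independent uniform cards. We will show that
\begin{equation} \label{sample}
P\Big(\sup_{\alpha,\beta}|D|>n^{0.18}\Big)\lesssim n^{-0.02}.
\end{equation}

To see that this suffices, note that $\sup|D|\leq D(0,0)+2\ell^2/n$ and $ED(0,0)=0$. With (\ref{sample}), these give $E\sup|D|\lesssim n^{0.18}$. Next take any two arcs. Sliding each forward by fewer than $\ell$ steps changes their sum by $O(\ell)$, since the rows of $W-\kappa/n$ have absolute sums at most $2$. Averaging over the $\ell^2$ slides gives
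\[ \Delta\leq\frac{n^2}{\ell^2}\,E\big[\sup|D|\ \big|\ \text{the words}\big]+O(\ell). \]
Hence $E\Delta\lesssim n^{0.98}$, and the lemma follows.

To prove (\ref{sample}), compare the two paths with two model sequences, each of which alternates $s$ steps of $\pi$ with $T$ $K$-steps. Each consists of $s$ pieces of $s$ cards, every piece being followed by a window. Record the cards, and the digits of the cards in the pieces. An outcome in which all these windows are clean has the same probability for the paths as for the model, and it determines $D$.

In the model, a given window has a card near another card at most $2(s+T)$ steps away with probability $\lesssim s^2/n$, by Lemma \ref{basic}(d). It is near any given remaining card with probability $\lesssim1/n$, by Lemma \ref{frame}(d). So all windows are clean except with probability $\lesssim s^3/n\leq n^{-0.1}$. In that case they contribute $\lesssim1$ to $D$. By Lemma \ref{frame}(d) again, we may assume that the first cards of the $2s$ pieces are independent, uniform, and independent of the words.

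Let $N_{uv}$ be the sum of $W(x_i,y_j)$ over piece $u$ of the first sequence and piece $v$ of the second, and let $N_v=\sum_uN_{uv}$. We claim that
\begin{equation} \label{double}
E\sum_vN_v1_{N_v\geq2}\lesssim n^{0.15}.
\end{equation}
The products $N_{uv}N_{u'v}$ with $u\neq u'$ contribute at most $s(s^3/n)^2\leq n^{0.1}$. For the terms $N_{uv}1_{N_{uv}\geq2}$, there are $s^4$ pairs $(i,j)$. Given the words and the first sequence, $y_j$ is the switch partner of $x_i$ with probability at most $1/n$. So it is enough to bound by $\lesssim n^{-0.05}$ the probability that piece $u$ has two near cards, or that its card $x_i$ has a partner whose path comes near the piece again within $s$ steps.

Follow the piece, and number its ideal points from $0$. Apply Lemma \ref{basic}(d), starting the $K$-walk $k_1+1$ steps earlier. Except with probability $\lesssim sn^{-0.35}$, no two cards of the piece are near and $\|\xi_i-\xi_{i'}\|>n^{-0.35}$ for all $i'\neq i$ with $-k_1-1\leq i'<s$. Now follow the partner, and let $y$ be its image. Then $q\psi(y)=\xi_i+O(b/n)$ modulo $1$. Also $\psi(y)$ is at distance at least $1/(2q)$ from $\xi_{i+1}$, because the two cards of a switch have different digits. So $y$ satisfies the hypothesis of Lemma \ref{basic}(e), and its path returns with probability $\lesssim n^{-0.3}$. This proves (\ref{double}).

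Condition on the words and the first sequence. Let $U_v$ be the sum of $W(x_i,y_j)e(\alpha i+\beta j)$ over $i$ in all pieces and $j$ in piece $v$. The variables $U_v1_{N_v\leq1}$ are independent and bounded by $1$. By Hoeffding's inequality on a grid of mesh $n^{-2}$, their sum is within $O(n^{0.16})$ of its mean for all $\alpha,\beta$, except with probability $O(1/n)$. By (\ref{double}) and Markov's inequality, dropping the factors $1_{N_v\leq1}$ changes the sum and its conditional mean by at most $n^{0.17}$, except with probability $\lesssim n^{-0.02}$. The conditional mean of $\sum_vU_v$ is
\[ \frac1n\Big(\sum_i1_\Sigma(x_i)e(\alpha i)\Big)\Big(\sum_je(\beta j)\Big). \]
Finally apply Hoeffding's inequality to the pieces of the first sequence, and to the blocks. Except with probability $O(1/n)$, replacing $1_\Sigma(x_i)$ first by $|\Sigma|/n$ and then by $\kappa$ changes the sum over $i$ by $O(n^{0.46})$, for all $\alpha$. This changes the displayed expression by $\lesssim n^{0.06}$, and (\ref{sample}) follows.
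\end{proof}

Identify conjugacy classes with partitions, and let $z_\lambda$ be the order of the centralizer of an element of $\lambda$. Let $k=201$. Suppose that $\lambda'$ is obtained from $\lambda$ by replacing two parts $A,B>L_1$ by $m=A+B$. Consider tuples $(y_1,\ldots,y_{2k})$ of distinct cards, with indices modulo $2k$.
\begin{itemize}
\item A tuple is {\it splitting} for a permutation if it lies in this cyclic order on an $m$-cycle, and the arcs $(y_{i-1},y_i]$ with $i$ odd have total length $A$.
\item It is {\it joining} if the cards $y_{1+j(k+1)}$, $0\leq j<k$, lie in this cyclic order on an $A$-cycle, and the cards $y_{2+j(k+1)}$ lie in this cyclic order on a different cycle, of length $B$.
\end{itemize}
Multiplying on the right by $\prod_{i\leq k}(y_i\;y_{i+k})$ makes arc $i+k+1$ follow arc $i$, and $\gcd(k+1,2k)=2$. So this operation is a bijection from permutations in $\lambda'$ with a splitting tuple to permutations in $\lambda$ with a joining tuple. If $Sp$ and $Jo$ are the numbers of such tuples for one permutation, then
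\begin{equation} \label{balance}
Sp/z_{\lambda'}=Jo/z_\lambda.
\end{equation}

\begin{lemma} \label{circle}
Suppose that $\Delta\leq n^{0.995}$. Among the splitting tuples of $\pi\in\lambda'$, or the joining tuples of $\pi\in\lambda$, the proportion for which all the pairs $\{y_i,y_{i+k}\}$ are switches is $(1+O(n^{-0.004}))(\kappa/n)^k$.
\end{lemma}

\begin{proof}
Number an $m$-cycle $x_0,\ldots,x_{m-1}$ and write $y_i=x_{u_i}$. We must sum $\prod_{i\leq k}W(y_i,y_{i+k})$ over splitting tuples. The cyclic order is a union of $2k$ linear orders of the $u_i$. For $|u-u'|<n$, the indicator of $u<u'$ equals $\int_0^1\chi(\theta)e(\theta(u'-u))\,d\theta$, where $\chi$ is a Dirichlet kernel with $\int|\chi|=O(d)$. The length condition says that $\sum(-1)^{i+1}u_i\equiv A \pmod m$, and we detect it by characters. The sum becomes an integral, against a measure of total variation $\lesssim1$, of expressions
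\[ \frac1m\sum_{j=0}^{m-1}e(-jA/m)\prod_{i=1}^k\widehat W(\alpha_i\pm j/m,\ \beta_i\mp j/m), \]
where $\widehat W(\alpha,\beta)=\sum_{u,v}W(x_u,x_v)e(\alpha u+\beta v)$.

Write $\widehat W=\widehat W_0+D$, where $\widehat W_0$ comes from the constant $\kappa/n$, and expand the product. We have $|D|\leq\Delta$ and $|\widehat W_0|\leq n$. By Cauchy-Schwarz and Parseval's identity, the average of $|\widehat W_0|$ over $j$ is at most $\kappa m/n\leq1$. So a term containing both kinds of factor is at most $n^{k-2}\Delta$, and the term containing only factors $D$ is at most $\Delta^k$. Both are at most $n^{k-1.005}$.

The remaining term gives $(\kappa/n)^k$ times the number of splitting tuples on the cycle, namely
\[ \left(\frac\kappa n\right)^km\binom{A-1}{k-1}\binom{B-1}{k-1}\gtrsim n^{k-1-2k\gamma}. \]
Since $2k\gamma<0.001$, this proves the first assertion.

For joining tuples on a given pair of cycles there is no length condition. The same expansion has error $\lesssim n^{k-1}\Delta$, and its main term is $(\kappa/n)^kAB\binom{A-1}{k-1}\binom{B-1}{k-1}\gtrsim n^{k-2k\gamma}$.
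\end{proof}

Let $\lambda^-$ consist of the parts of $\lambda$ which are at most $L_1$. Let $U(\lambda)$ be the probability that a uniform permutation lies in $\lambda$, given that its parts of size at most $L_1$ are $\lambda^-$.

\begin{theorem} \label{longthm}
The law of the class of $\pi$ is within $O(n^{-0.003})$ in total variation of the measure $\lambda\mapsto P({\bf C}=\lambda^-)\,U(\lambda)$.
\end{theorem}

\begin{proof}
Let ${\cal U}_j$ be the event that at most $jk$ flips take the words to words with $\Delta\leq n^{0.99}$. After $f$ flips, each arc is a union of at most $2f+1$ former arcs. So $\Delta\leq n^{0.995}$ on ${\cal U}_j$ for all $j\leq2n^\gamma$.

Flipping the $k$ switches of a tuple preserves probability and takes ${\cal U}_j$ into ${\cal U}_{j+1}$. Count pairs consisting of words and a tuple of switches, using Lemma \ref{circle} and (\ref{balance}). For $j+1\leq2n^\gamma$ this gives
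\[ z_{\lambda'}P(\pi\in\lambda',\,{\cal U}_j)\leq(1+O(n^{-0.004}))\,z_\lambda P(\pi\in\lambda,\,{\cal U}_{j+1}), \]
and likewise with $\lambda$ and $\lambda'$ exchanged.

If $\mu^-=\lambda^-$, one can pass from $\mu$ to $\lambda$ by at most $2n^\gamma$ mergers and splittings of long parts. Therefore
\[ z_\lambda P(\pi\in\lambda)\geq(1-n^{-0.003})\,z_\mu P(\pi\in\mu,\,{\cal U}_0). \]
Divide by $z_\mu$ and sum over these $\mu$, to obtain
\[ P(\pi\in\lambda)\geq(1-n^{-0.003})\,P({\bf C}=\lambda^-,\,{\cal U}_0)\,U(\lambda). \]
The right hand side lies below both of the measures being compared. By Lemma \ref{fourier}, its total mass is $1-O(n^{-0.003})$.
\end{proof}

\section{Semisimple Orbits of $gl(n,q)$} \label{orbits}

This section puts the three ranges together and draws the consequence for repeated shuffles. Probabilities are no longer conditioned on the frame. Let $Z_L=\sum_{\deg\phi=L}m^*_\phi$ and ${\bf Z}=(Z_1,\ldots,Z_{L_1})$. There are $(q^L+O(q^{L/2}))/L$ irreducibles of degree $L$, so
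\begin{equation} \label{poisson}
Z_L\text{ is within $O(r^L+q^{-L/2})$ in total variation of a Poisson variable with mean $1/L$.}
\end{equation}

We also use a theorem of Arratia and Tavar\'e \cite{AT}. For a uniform permutation of $m$ symbols, the numbers of cycles of lengths $1,\ldots,B$ are within $O(e^{-m/B})$ in total variation of independent Poisson variables with means $1,\ldots,1/B$.

\vspace{2ex}
\noindent{\sc Proof of Theorem \ref{main}:}
Average Theorems \ref{middlethm} and \ref{longthm} over the frame, and combine them with Theorem \ref{shortthm} and (\ref{poisson}). This shows that the law of the class of $\pi$ is within $O(n^{-c})$ of the measure $P({\bf Z}=\lambda^-)U(\lambda)$. Since $E\sum_{L\leq L_1}LZ_L=O(L_1)$, this measure gives mass $1-O(n^{-\gamma})$ to the classes with $|\lambda^-|\leq n/2$. So it is enough to prove, for these classes, that
\begin{equation} \label{target}
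Prob_{Q_{n,p,t}}(\Phi(f)=\lambda)\geq(1-O(1/n))\,P({\bf Z}=\lambda^-)\,U(\lambda).
\end{equation}

Give each monic polynomial the weight $\prod_\phi P(m^*_\phi=m_\phi)/P(m^*_\phi=0)$. The generating function of the weights by degree is $\prod_LH_L(u)$, where
\[ H_L(u)=\prod_{\deg\phi=L}\left(1+\frac{c_\phi u^L}{1-r^Lu^L}\right),\qquad c_\phi=\frac{(1-r^L)^2}{q^L-2+r^L}, \]
except that $c_X=c_{X-1}=(1-r)/(q-1)$. For large $L$ and $|u|\leq1+c$, one has $H_L(u)=\exp(u^L/L+O(e^{-cL}))$. Hence the generating function is $H(u)/(1-u)$, where $H(u)=\prod_LH_L(u)e^{-u^L/L}$ is analytic on a disc of radius greater than $1$, and $H(1)>0$. So the total weight in degree $n$ is $H(1)(1+O(e^{-cn}))$.

Let $\eta=\sum_{L\leq L_1}1/L$. The polynomials of type $\lambda^-$ have total weight
\[ P({\bf Z}=\lambda^-)\prod_{L\leq L_1}H_L(1)=(1+O(1/n))\,P({\bf Z}=\lambda^-)\,H(1)\,e^{\eta}. \]
Let $\mu$ consist of the long parts of $\lambda$. The squarefree polynomials of type $\mu$ already have weight $(1+O(1/n))/z_\mu$. Finally, $U(\lambda)$ is $1/z_\mu$ divided by the probability that a uniform permutation of $n-|\lambda^-|\geq n/2$ symbols has only long cycles. By the theorem of Arratia and Tavar\'e, that probability is $(1+O(1/n))e^{-\eta}$. This proves (\ref{target}).
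\hfill$\Box$

\begin{theorem} \label{rate}
Fix $p$ and $t$. As $n\to\infty$, the total variation distance between the conjugacy class of $t$ Markov shuffles and that of a uniform permutation tends to the distance $\delta(p,t)$ between $(Z_L)_{L\geq1}$ and a sequence of independent Poisson variables with means $1/L$. As $t\to\infty$, $\delta(p,t)$ is within constant factors of $\max(p,1/2)^t$.
\end{theorem}

\begin{proof}
By Theorem \ref{longthm}, the distance differs by $o(1)$ from the distance between the two laws of $\bf C$. The first assertion follows from the proof of Theorem \ref{main}, the theorem of Arratia and Tavar\'e, and (\ref{poisson}).

The constant in (\ref{poisson}) does not depend on $t$. For $L=1$ the error improves to $O(r+1/q)$, since there are exactly $q$ linear polynomials. Summing over $L$ gives $\delta(p,t)=O(r+1/q)$. For the lower bound, the definition of $m^*_\phi$ gives, for $0\leq u\leq1$,
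\[ \log Eu^{Z_1}=(u-1)+\frac{u-1}{q}+\left(r-\frac1{2q}\right)(u-1)^2+O\big((r+1/q)^2\big). \]
For large $t$, at one of the points $u=0$ and $u=1/2$ this differs from the Poisson value $u-1$ by at least a constant multiple of $r+1/q$.
\end{proof}

{\bf Remarks}
\begin{enumerate}
\item Theorem \ref{rate} says that every dealer shuffle randomizes the conjugacy class at the Gilbert-Shannon-Reeds rate $2^{-t}$, however close it is to a perfect shuffle. A clumpy shuffle is slower, because its fixed points arrive in groups. This concerns the conjugacy class only. The mixing time of the whole deck is not determined here.

\item The variables $Z_L$, conditioned on $\sum LZ_L=n$, form a logarithmic combinatorial structure in the sense of Arratia, Barbour, and Tavar\'e \cite{ABT}. By Theorem \ref{main}, every distributional limit theorem for that structure holds for Markov shuffles. This applies for instance to the number of cycles and to the order of the shuffle.

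\item Total variation says nothing about a single class of very small probability. Under $Q_{n,p,t}$, the class of $n$-cycles has probability asymptotic to $1/(nH(1))$. We expect the same for $M_{n,p,t}$, which would be a prime number theorem for Markov shuffles, but have not proved it. We have also not treated type $B$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour, and S. Tavar\'e, {\it Logarithmic combinatorial structures: a probabilistic approach}, European Mathematical Society, 2003.
\bibitem{ACH} R. Arratia, E. R. Canfield, and A. W. Hales, Random feedback shift registers, and the limit distribution for largest cycle lengths, arXiv:1903.09183.
\bibitem{AT} R. Arratia and S. Tavar\'e, The cycle structure of random permutations, {\it Ann. Probab.} {\bf 20} (1992), 1567--1591.
\bibitem{B} A. D. Barbour, Stein's method and Poisson process convergence, {\it J. Appl. Probab.} {\bf 25A} (1988), 175--184.
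\bibitem{BD} D. Bayer and P. Diaconis, Trailing the dovetail shuffle to its lair, {\it Ann. Appl. Probab.} {\bf 2} (1992), 294--313.
\bibitem{D} P. Diaconis, Mathematical developments from the analysis of riffle shuffling, in {\it Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003, 73--97.
\bibitem{DMP} P. Diaconis, M. McGrath, and J. Pitman, Riffle shuffles, cycles, and descents, {\it Combinatorica} {\bf 15} (1995), 11--29.
\bibitem{F1} J. Fulman, Semisimple orbits of Lie algebras and card-shuffling measures on Coxeter groups, preprint (1997); {\it J. Algebra} {\bf 224} (2000), 151--165.
\bibitem{F2} J. Fulman, The combinatorics of biased riffle shuffles, {\it Combinatorica} {\bf 18} (1998), 173--184.
\bibitem{GR} I. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, {\it J. Combin. Theory Ser. A} {\bf 64} (1993), 189--215.
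\bibitem{G} A. Guerder, Cycle structure of random standardized permutations, arXiv:2603.24127.
\bibitem{JM} J. Jonasson and B. Morris, Rapid mixing of dealer shuffles and clumpy shuffles, {\it Electron. Commun. Probab.} {\bf 20} (2015), no. 20.
\bibitem{L} S. P. Lalley, Cycle structure of riffle shuffles, {\it Ann. Probab.} {\bf 24} (1996), 49--73.
\bibitem{N} S. V. Nagaev, More exact statements of limit theorems for homogeneous Markov chains, {\it Theory Probab. Appl.} {\bf 6} (1961), 62--81.
\bibitem{P} V. V. Petrov, {\it Sums of independent random variables}, Springer, 1975.
\bibitem{S} O. Schramm, Compositions of random transpositions, {\it Israel J. Math.} {\bf 147} (2005), 221--243.
\end{thebibliography}

\end{document}
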